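\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Y}{\mathbb{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Extensions of Young's lattice]{Extensions of Young's lattice, clique partitions, and Stanley's lower bound for differential posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that the $r$th power of Young's lattice has the smallest ranks among $r$-differential posets. For $r\ge3$ this was recently disproved by rebuilding a single rank. We prove that no such counterexample exists for $r=1$: the conjectured bound holds at the first rank where a poset departs from Young's lattice. We find all ranks at which a departure can attain the bound. We also show that Young's lattice has the lexicographically least rank sequence among $1$-differential posets that agree with it through rank ten.
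\end{abstract}

\maketitle

\section{Introduction}
An {\it $r$-differential poset} is a graded poset $P$, with a least element and finite ranks $P_n$, whose up and down operators satisfy
$$
DU-UD=r.
$$
These posets were introduced by Stanley \cite{sta}; see also Fomin's dual graded graphs \cite{fomin}. The main example for $r=1$ is Young's lattice $\Y$, whose rank sizes are the partition numbers $p(n)$. There are uncountably many others \cite{lewis}.

Stanley asked for the extreme values of $p_n=|P_n|$ and suggested that the minimum is attained by $\Y^r$ (\cite[Problem 6]{sta}, \cite[Question 17]{sz}). The maximum was found by Byrnes \cite{byrnes}, who also enumerated the first ranks of all $1$-differential posets by computer (see \cite[Sec.~3]{mr}). Stanley and Zanello \cite{sz} proved that $p_n\gg n^ae^{2\sqrt{rn}}$ for a constant $a$, and differences of rank sizes were bounded in \cite{miller,gv,ns}. Recently Dai, Deng, Shi, Wu and Yang \cite{dai} disproved the conjecture for $r\ge3$. They keep $\Y^r$ through rank three and put a smaller fourth rank on top of it. Their construction leaves open the central case $r=1$, where the conjecture reads $p_n\ge p(n)$.

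Here we decide, for every $n$, whether Young's lattice can be undercut in this way. Write $P_{\le n}$ for the truncation of $P$ at rank $n$.

\subsection{The first new rank}
\begin{theorem}\label{main}
Let $P$ be a $1$-differential poset with $P_{\le n}\cong\Y_{\le n}$. Then
$$
p_{n+1}\ge p(n+1).
$$
There is such a poset with $p_{n+1}=p(n+1)$ and $P_{\le n+1}\not\cong\Y_{\le n+1}$ if and only if $n\in\{5,7,8,9,11\}$.
\end{theorem}

\subsection{Lexicographic minimality}
The last of the five ties is broken one rank later, which gives the following.
\begin{theorem}\label{lex}
Let $P\not\cong\Y$ be a $1$-differential poset with $P_{\le10}\cong\Y_{\le10}$. Then $p_m\ne p(m)$ for some $m$, and $p_m>p(m)$ for the least such $m$.
\end{theorem}
In particular, $\Y$ is determined by its rank sizes together with its truncation at rank ten. These theorems do not prove the full conjecture for $r=1$, since they give no bound on later ranks once $p_m$ has exceeded $p(m)$.

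\subsection{Rigidity of clique partitions}
By the commutation relation, a new rank is a partition of the edges of a graph on $\Y_n$ into cliques, with a prescribed number of cliques at each vertex. This point of view is used in \cite{sz,dai}. We show that these partitions are rigid: a change at one vertex spreads through a whole region of Young diagrams (Sections \ref{local} and \ref{prop}). Along the boundary of the region it creates new elements with a single lower cover. A discharging argument then shows that these elements outweigh everything that was saved (Sections \ref{charges} and \ref{proofs}).

\section{Partitions and their links}
We identify partitions with Young diagrams in English notation, and $(i,j)$ is the cell in row $i$ and column $j$. Let $d(x)$ be the number of distinct part sizes of $x$, and put $k=d(x)$. We need the following notions.
\begin{itemize}
\item From top to bottom, the addable cells $a_m$ and the removable cells $b_m$ of $x$ alternate as $a_0,b_1,a_1,\dots,b_k,a_k$. Let $v_m$ be the multiplicity of the $m$th largest part size, and $h_m$ its difference with the next smaller one (or with $0$).
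\item An addable and a removable cell {\it touch} if they share a side. So $a_{m-1}$ touches $b_m$ iff $v_m=1$, and $b_m$ touches $a_m$ iff $h_m=1$; no other pairs touch. A cell is {\it tight} if it touches two others. Let $\tau(x)\le k-1$ be the number of tight addable cells.
\item The {\it link} of $x$ is the bipartite graph whose edges are the pairs $ab$ that do not touch. These are the pairs for which $x+a-b$ is a partition, and we call it {\it adjacent} to $x$. Degrees in the link satisfy $d(x+a)=\deg a+1$ and $d(x-b)=\deg b$.
\item $C(\nu)$ is the set of partitions covered by $\nu$, and $S(\mu)$ is the set of partitions covering $\mu$. Thus $|C(\nu)|=d(\nu)$ and $|S(\mu)|=d(\mu)+1$.
\item A partition with $d(x)=3$ is {\it narrow} if it has the form $(f,2,1^s)$, $(3,2^v,1^s)$ or $(f,q,1)$. In that case $d(x+a)\in\{2,3\}$ for all $a$.
\end{itemize}
Two neighbors of $x$ are adjacent iff the corresponding edges of the link meet. So a clique through $x$ corresponds to a star in the link, and lies in some $C(x+a)$ or $S(x-b)$. This description of cliques appears in \cite{lyu}.

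If $c=(i+1,j+1)$ is addable to $x$, the {\it $c$-coordinates} of $x$ are
$$
\alpha=(x_1-j,\dots,x_i-j),\qquad \beta=(x'_1-i,\dots,x'_j-i),
$$
where $x'$ is the conjugate of $x$. They are arbitrary partitions with exactly $i$ and $j$ positive parts, and $d(x)=d(\alpha)+d(\beta)$.

\section{Extensions}
Fix $n\ge1$ and call the partitions of $n$ {\it vertices}.
\begin{definition}
An {\it extension} is a multiset $\B$ of nonempty cliques, called {\it blocks}, such that any two adjacent vertices lie in exactly one block and each vertex $x$ lies in exactly $d(x)+1$ blocks.
\end{definition}
If $P_{\le n}=\Y_{\le n}$, the relation $DU-UD=1$ on rank $n$ says exactly that the sets of lower covers of the elements of $P_{n+1}$ form an extension. Conversely, every extension continues to an infinite $1$-differential poset by Wagner's construction \cite[Prop.~6.1]{sta}. Young's lattice gives the {\it standard} extension $\{C(\nu):\nu\vdash n+1\}$. Conjugation acts on extensions, and we use this symmetry throughout.

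Blocks of size one and two are {\it singletons} and {\it pairs}. A larger block is {\it upper} if it lies in some $C(\nu)$ and {\it lower} if it lies in some $S(\mu)$. An upper block properly contained in $C(\nu)$ is {\it partial}. A vertex $x$ is {\it standard} if all $C(x+a)$ are blocks.

The blocks through $x$, other than singletons, partition its link into stars. The {\it center} of a star with one edge is taken to be its removable end.

\begin{lemma}\label{types}
A nonstandard vertex $x$ with $k=d(x)\ge3$ lies in a lower block and has one of the following types.
\begin{itemize}
\item[(I)] Every removable cell is the center of a star. The one remaining block through $x$ is a singleton, an upper block, or a second star at a removable cell.
\item[(II)] $k=3$, some removable cell $b$ is tight, and there are four stars. Their centers are the other removable cells and the addable cells not touching $b$.
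\item[(III)] $k=3$, some addable cell $a$ is tight, and there are four stars. Their centers are the other addable cells and the removable cell not touching $a$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\deg a\ge1$ and $\deg b\ge2$ for all $a,b$. If there is no lower block, each of the $k+1$ addable cells needs its own star, and $x$ is standard. If there is at most one upper block, each removable cell has an edge outside it, which gives (I).

Otherwise some addable cell and some removable cell are not centers. At least $k$ cells are not centers, and every addable one among them touches every removable one. The touching pairs form a subgraph of a path. Hence $k=3$ and exactly three cells are not centers, which gives (II) or (III).
\end{proof}

We record a consequence, which is also clear for $d(x)=2$:
\begin{equation}\label{twostars}
\parbox{0.82\textwidth}{if $x$ is nonstandard and two of its stars have the same removable center, then $S(x-b)$ is a block for every other removable cell $b$.}
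\end{equation}

\begin{lemma}\label{tworows}
Let $n=2q-1\ge9$. If $(q,q-1)$ lies in no singleton, then $(q-1,q-1,1)$ lies in a singleton and in a block of size four.
\end{lemma}
\begin{proof}
The link of $(q,q-1)$ has three edges, so they all give pairs. Hence $z=(q,q-2,1)$ is nonstandard, and its edge $a_1b_3$ is a star. Since $b_3$ is its only tight cell, $z$ has type (I), and the remaining block contains $a_0b_3$. As $a_0$ touches $b_1$, the set $S(z-b_1)$ is a block. It accounts for three of the four neighbors of $(q-1,q-1,1)$.
\end{proof}

\subsection{Small ranks}
The sums $\sum|B|$ and $\sum\binom{|B|}{2}$ are the same for all extensions. With $\binom{-1}{2}=1$, put
$$
T=\sum_{B\in\B}\binom{|B|-1}{2},\qquad Q=\sum_{B\in\B}\binom{|B|-2}{2}.
$$
Then
\begin{equation}\label{inv}
T-|\B|\quad\text{and}\quad Q-3|\B|\quad\text{do not depend on }\B.
\end{equation}

\begin{proposition}\label{small}
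If $n\le9$, then $|\B|\ge p(n+1)$. For $n\le4$ and $n=6$, equality forces $\B$ to be standard.
\end{proposition}
\begin{proof}
The vertices $(n)$ and $(1^n)$ give two singletons, so $Q\ge2$. The standard extension has $Q\le4$ for $n\le8$. For $n=9$ it has $Q=5$, while $Q\ge3$ always by Lemma \ref{tworows}. The inequality now follows from \eqref{inv}.

Assume equality. For $n\le4$ we get $T=0$, which determines $\B$. For $n=6$ we get exactly two triangles and no larger block. By counting neighbors, $(3,2,1)$ lies in both triangles, and each of $(4,2)$, $(4,1,1)$ and their conjugates lies in one. Among these four, $(4,2)$ is adjacent only to $(4,1,1)$. So the triangles are the standard ones.
\end{proof}

\subsection{Ties}
\begin{proposition}\label{ties}
For $n\in\{5,7,8,9,11\}$ there is an extension with $p(n+1)$ blocks, one of which is lower.
\end{proposition}
\begin{proof}
We change the triangles of the standard extension, cover the remaining edges by pairs, and fill up with singletons. This is possible if no vertex loses more triangles, net, than it had singletons.

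Remove all $C(\nu)$ with $\nu=(\nu_1>\nu_2>\nu_3\ge1)$. For each $\mu=(\mu_1>\mu_2>\mu_3\ge0)$ of size $n-1$, insert the triangle of its covers with at most three rows. Let $x=(x_1,x_2,x_3)$, $g=x_1-x_2$ and $h=x_2-x_3$. If $x_3\ge1$, the numbers of removed and inserted triangles through $x$ are
$$
[h\ge1]+[g\ge2]+[g\ge1,h\ge2]\quad\text{and}\quad[g\ge1]+[h\ge2]+[g\ge2,h\ge1],
$$
where brackets denote indicators. The first exceeds the second only for $(g,h)=(0,1)$, by one, and then $x$ had a singleton. If $x_3=0$, omit the first two terms on the left and the first on the right; there is no loss.

Let $\pi(m)$ count partitions of $m$ into at most three parts. By \eqref{inv} this extension has $p(n+1)+\pi(n-4)-\pi(n-5)$ blocks, which settles $n=5$.

For $n\ge7$, restore $C((n-2,2,1))$ and drop the triangles with $\mu=(n-2,1,0)$ and $\mu=(n-3,2,0)$. Only $(n-1,1)$, $(n-2,2)$ and $(n-3,3)$ lose a triangle. Each had gained one, except for $(4,3)$ when $n=7$, which had a singleton. The excess becomes $\pi(n-4)-\pi(n-5)-1$, which is zero for $n=7,8,9,11$.
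\end{proof}

\begin{remark}
The excess in this construction is asymptotic to $n/6$. So the margin in Theorem \ref{main} is very small compared with $p(n+1)$.
\end{remark}

\section{Local structure}\label{local}
From now on $n\ge10$, and an extension $\B$ is fixed.

Say that $x$ is {\it split} at a removable cell $b$ if the edges at $b$ lie in at least three stars. A split vertex that is not standard is {\it wild}. A split vertex with $d(x)\le2$ lies in no lower block and is standard, and vertices of type (I) are never split. Thus wild vertices have type (II) or (III).

\begin{lemma}\label{pencil}
A lower block in $S(\mu)$ misses at most one element of $S(\mu)$.
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

Let $d(\mu)\ge3$. If a lower block misses exactly one element of $S(\mu)$, we call $S(\mu)$ a {\it pencil} and that element its {\it apex}. The apex is split. If $S(\mu)$ contains no lower block, then all its elements are split. Therefore
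\begin{equation}\label{star}
\parbox{0.82\textwidth}{if $x,y$ are adjacent, lie in no common lower block, and $d(x\cap y)\ge3$, then either $x$ is split, or $S(x\cap y)$ is a pencil with apex $y$.}
\end{equation}

\begin{definition}
Let $c$ be addable to $x$. The vertex $x$ is {\it $c$-reflected} if $C(x+c)$ is a block and, for each removable cell $b$, the edges at $b$ other than $cb$ lie in one star.
\end{definition}
For such a vertex with $d(x)\ge3$, the set $S(x-b)$ is a block iff $b$ touches $c$.

\begin{lemma}\label{tame}
Let $x$ have type {\rm(I)}. Suppose it lies in no partial block, and does not form a pair with a wild apex of a pencil containing it. Then one of the following holds.
\begin{itemize}
\item[(a)] All $S(x-b)$ are blocks, and $x$ lies in a singleton.
\item[(b)] $x$ is $c$-reflected for some $c$.
\item[(c)] $d(x)=3$, both edges at a tight removable cell give pairs, and the other two sets $S(x-b)$ are blocks.
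\end{itemize}
\end{lemma}
\begin{proof}
If the remaining block in Lemma \ref{types} is a singleton or is upper, we get (a) or (b). Otherwise two stars have the same center $b$. If $\deg b=2$, we get (c). If not, $S(x-b)$ is a pencil, and $x$ forms a pair with its apex $x-b+c$. The apex is standard, so this pair is $C(x+c)$, and we get (b).
\end{proof}

The exceptions are confined to a few shapes.

\begin{lemma}\label{wild}
The following statements hold up to conjugation.
\begin{itemize}
\item[(i)] A partial block consists of $(4,3,1^{n-7})$, $(3,3,2,1^{n-8})$ and $(4,2,2,1^{n-8})$. The first two are wild and split only at the cell $(2,3)$, and the third has type {\rm(I)}. Moreover, $(4,3,2,1^{n-9})$ then lies in a singleton.
\item[(ii)] A wild vertex in no partial block has the form $y=(q,q-1,1)$ and is split only at $(2,q-1)$. It forms a pair with $(q+1,q-2,1)$, and $C(y+a_2)$, $C(y+a_3)$ are blocks.
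\item[(iii)] The lower block through a wild vertex is a whole set $S(\mu)$. An element of a pencil that forms a pair with a wild apex is narrow.
\item[(iv)] A vertex $x$ of type {\rm(II)} or {\rm(III)} that is not wild has type {\rm(II)}. Its upper blocks are triangles $C(x+c)$, and both centers $c$ satisfy one and the same line of
\begin{equation}\label{exc}
\begin{array}{ll}
x=(f,2,1^s),& c\text{ lies in the first row or the first column},\\
x=(3,2^v,1^s),& c\text{ lies in the first two columns},\\
x=(f,q,1),& c\text{ lies in the first two rows}.
\end{array}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

Hence Lemma \ref{tame} applies to every nonstandard vertex with $d(x)\ge3$ that is not narrow and lies in no partial block.

\section{Propagation}\label{prop}
Call $\mu\vdash n-1$ {\it $c$-admissible} if $d(\mu)\ge3$ and $c$ is addable to $\mu$. The cell $c$ is {\it active} if $S(\mu)$ is a pencil with apex $\mu+c$ for at least one such $\mu$.

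\begin{proposition}\label{region}
Let $c=(i+1,j+1)$ be active. If $c\in\{(2,3),(3,2)\}$, assume that there is no partial block. Then for every $c$-admissible $\mu$, the set $S(\mu)$ is a pencil with apex $\mu+c$. Each of its other elements $x$ is $c$-reflected, unless \eqref{exc} holds. If there are no wild vertices, every exception has type {\rm(II)}.
\end{proposition}
\begin{proof}
Let $S(\mu)$ be such a pencil and let $x$ lie in its lower block. By Lemma \ref{wild}(iii), $x$ is not wild. The apex is standard or is as in Lemma \ref{wild}(ii). So $C(x+c)$ is a block, unless $x=(q+1,q-2,1)$ and $c=(2,q-1)$ up to conjugation.

Suppose $C(x+c)$ is a block. If $x$ has type (I) or $d(x)=2$, counting its blocks shows that it is $c$-reflected. Otherwise $x$ is as in Lemma \ref{wild}(iv), with an upper block centered at $c$.

In both exceptional cases \eqref{exc} holds, and $c$ has two neighbors in the link of $x$, one of which is tight. So $x$ covers no other $c$-admissible partition. It follows that the pencil property passes from $\mu$ to every adjacent $c$-admissible partition, through their common cover.

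It remains to connect all $c$-admissible partitions. We may assume $i\ge j$, so $i\ge2$. If $j\ge1$, move cells one at a time to the first row until all other parts of $\alpha$ and $\beta$ equal $1$. After each move $d(\alpha)\ge2$. If $j=0$, move cells to the first row until rows $3,\dots,i$ have length $1$, and then until row $2$ has length $2$. After each move $\alpha_1>\alpha_2>\alpha_i$. In both cases the end point depends only on $c$ and $n$.
\end{proof}

For $i\ge1$ put $e=(i,j+1)$. Since $e$ touches $c$, we can step out of the region where $c$ is addable. If $e$ is addable to $y$ and $b\ne e$ is removable from $y+e$, then
\begin{equation}\label{exit}
y+e-b\text{ is $c$-reflected}\ \Longrightarrow\ S(y-b)\text{ is a block}.
\end{equation}

\begin{lemma}\label{explicit}
If $(4,1)$ is active, then $S((f,q))$ is a block whenever $f>q\ge3$ and $f+q=n-1$. In each line of the following table, if $c$ is active, then $y$ lies in a singleton. In the last two lines we assume that there is no partial block.
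$$
\begin{array}{l|l|l}
c&y&\text{cells }b\\ \hline
(i+1,1),\ \ 4\le i\le n-5&(n-i-1,3,2,1^{i-4})&b_1,b_2,b_3\\
(4,j+1),\ \ n=4j+5&(j+2,j+2,j,j,1)&b_1,b_3\\
(3,2)&(5,1^{n-5})&b_1,b_2\\
(3,3)&(4,2,2,1^{n-8})&b_1,b_3
\end{array}
$$
\end{lemma}
\begin{proof}
The vertex $(f,q,1)$ covers $(f,q-1,1)$, so it is $(4,1)$-reflected. This gives the first claim.

In the table, each $y+e-b$ covers a $c$-admissible partition obtained by removing a second listed cell, and it does not satisfy \eqref{exc}. So the listed sets $S(y-b)$ are blocks by \eqref{exit}. If all removable cells are listed, we are done. Otherwise one cell is left, it is not tight or $d(y)=4$, and no addable cell touches all the listed cells. Hence case (a) of Lemma \ref{tame} holds.
\end{proof}

\section{Charges}\label{charges}
Define the {\it charge} of a vertex by
$$
\Delta(x)=\sum_{B\ni x}\frac1{|B|}-\sum_a\frac1{d(x+a)},\qquad\text{so that}\qquad\sum_x\Delta(x)=|\B|-p(n+1).
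$$
The two sums defining $\Delta(x)$ have equally many terms, and their denominators have the same total. So for any $m\ge1$ we may replace the function $1/s$ by
$$
\varphi_m(s)=\frac1s+\frac{s-2m-1}{m(m+1)}=\frac{(s-m)(s-m-1)}{m(m+1)s},
$$
which is nonnegative on positive integers. Take $m=k=d(x)$. Since $d(x+a)\in\{k-1,k,k+1\}$, we get $\Delta(x)\ge0$ for $k=1$, and for $k\ge2$
\begin{equation}\label{charge}
\Delta(x)=\sum_{B\ni x}\varphi_k(|B|)-\tau(x)\eps_k,\qquad\eps_k=\varphi_k(k-1)=\frac2{k^3-k}.
\end{equation}
Note that $\varphi_k(1)=\frac{k-1}{k+1}$ and $\varphi_2(4)=\varphi_3(2)=\frac1{12}$.

\subsection{Vertices of negative charge}
Let $x$ have $c$-coordinates $\alpha,\beta$. A {\it row pattern} is an integer $q\ge2$ that occurs at least twice in $\alpha$, while $q-1$ occurs exactly once. {\it Column patterns} are defined in the same way from $\beta$.

\begin{lemma}\label{negative}
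If $\Delta(x)<0$, then one of the following holds.
\begin{itemize}
\item[(N1)] $x=(q^v,q-1)$ lies in no singleton, and $\Delta(x)\ge-\frac13$.
\item[(N2)] $x$ is a wild vertex in a partial block, and $\Delta(x)\ge-\frac1{12}$.
\item[(N3)] $k=d(x)\ge3$, the vertex $x$ is not narrow, and it is $c$-reflected for an active cell $c$. Moreover, $-\Delta(x)$ is at most $\eps_k$ times the number of patterns.
\end{itemize}
\end{lemma}
\begin{proof}
For $k=2$ and for partial blocks, use \eqref{charge}. Narrow vertices have nonnegative charge, as one sees using $\varphi_2$. So do the vertices in cases (a) and (c) of Lemma \ref{tame}, by \eqref{charge}.

If $x$ is $c$-reflected, then \eqref{charge} becomes
\begin{equation}\label{reflected}
\Delta(x)/\eps_k=\#\{\text{tight }b\text{ not touching }c\}-\#\{\text{tight }a\ne c\}.
\end{equation}
Consider a tight cell $a_m$ above $c$. If $v_m=1$, it is cancelled by the tight cell $b_m$. Otherwise it gives a row pattern. The cells below $c$ are treated by conjugation. Finally, a row pattern at $b_m$ makes $S(x-b_m)$ a pencil with apex $x-b_m+c$, so $c$ is active.
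\end{proof}

\begin{lemma}\label{rect}
In case {\rm(N1)}, up to conjugation, either $v=1$, or $v\ge2$, $q\ge3$ and one of the following holds.
\begin{itemize}
\item[(i)] The vertex $t=(q+1,q^{v-2},q-1,q-2,1)$ lies in a singleton.
\item[(ii)] The cell $(v+2,1)$ is active.
\end{itemize}
\end{lemma}
\begin{proof}
The case $q=2$ is conjugate to $v=1$, so let $v\ge2$ and $q\ge3$. The link of $x$ is the cycle $a_0b_1a_2b_2$, and it is divided into three stars. Up to conjugation, the star with two edges has center $b_1$ or $a_2$.

We keep these names of cells, and write $x_{lm}=x+a_l-b_m$. None of these four vertices is wild, by Lemma \ref{wild}. Also $t=x+a_0+a_2-b_1-b_2$ and $d(t)\ge4$.

Suppose the center is $b_1$. All $x_{lm}$ are nonstandard. So is $t$, because the elements $x_{01},x_{21}$ of $C(t+b_2)$ share a lower block. By \eqref{star}, $t$ and $x_{02}$ share a lower block, so $C(t+b_1)$ is not a block. It contains no partial block, by Lemma \ref{wild}(i). Thus all three edges of $S(x-b_2)=\{x,x_{02},x_{22}\}$ are pairs. Applying \eqref{twostars} to $x_{02}$ and $x_{22}$, we see that $S(t-a_2)$ and $S(t-a_0)$ are blocks. No cell touches both $a_0$ and $a_2$, so Lemma \ref{tame} gives (i).

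Suppose the center is $a_2$. By \eqref{star}, one of $x_{21},x_{22}$, say $x_{2m}$, is split and hence standard. Then $C(x_{2m}+a_0)$ is a block, and it contains $t$ and the nonstandard vertex $x_{0m}$. By \eqref{star} again, $S(t-a_2)$ is a pencil with apex $t$. This gives (ii).
\end{proof}

\subsection{Donors}
Let $q$ be a row pattern of $x$ with respect to $c=(i+1,j+1)$. Delete the part $q-1$ from $\alpha$ and add $q-1$ to $\alpha_1$, obtaining a partition $\bar\alpha$ with $i-1$ parts. The {\it donor} of the pattern is the vertex
$$
y=(j+\bar\alpha_1,\dots,j+\bar\alpha_{i-1},j,x_{i+1},x_{i+2},\dots).
$$
It has $d(y)\le d(x)$ and $v_1=1$. The part $q$ of $\bar\alpha$ corresponds to a removable cell $b_m$ of $y$ with $m\ge2$ and $h_m\ge2$, called the {\it mark}. The vertex $x$ is determined by $y$, $c$ and the mark.

Call $(x,c)$ {\it special} in the following cases:
\begin{itemize}
\item $j=0$, and $x$ is $(3,3,2,1^{n-8})$ or $(n-5,2,2,1)$;
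\item $i=3$ and $x=(j+2,j+2,j+1,j)$.
\end{itemize}
In each of them $d(x)=3$ and there is exactly one pattern.

\begin{lemma}\label{donor}
Let $c$ be active and let $y$ be the donor of a row pattern of $x$. Assume either that $x$ is as in {\rm(N3)} and $(x,c)$ is not special, or that $x=(q^v,q-1)$ with $q,v\ge3$ and $j=0$. Then $S(y-b)$ is a block when $b$ is $b_1$ or the mark, and one of the following holds.
\begin{itemize}
\item[(i)] $y=(f,q^s)$ with $s\ge2$, and $\Delta(y)\ge\frac5{12}$.
\item[(ii)] $d(y)\ge3$ and $y$ lies in a singleton.
\item[(iii)] $d(y)=3$, the set $S(y-b_3)$ is not a block, and $\Delta(y)\ge\frac16$.
\end{itemize}
A given vertex $y$ arises in this way from at most one cell $c$.
\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\section{Counting the blocks}\label{proofs}
\begin{theorem}\label{large}
Let $n\ge10$. Then $|\B|\ge p(n+1)$. If equality holds and $\B$ is not standard, then $n=11$, every vertex with $d(x)\ge4$ is standard, and one of the cells $(4,1)$, $(1,4)$ is active.
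\end{theorem}
\begin{proof}
{\it Transfers.} We pay off each vertex of negative charge by one of the following rules or its conjugate.
\begin{itemize}
\item In case (N3), the donor of each row pattern pays $\eps_{d(x)}$. If $(x,c)$ is special, the payment is made instead by the vertex in the first or second line of Lemma \ref{explicit}.
\item In case (N2), the vertex $w=(4,3,2,1^{n-9})$ pays $\frac1{12}$.
\item In case (N1), the payment is $\frac13$. It is made by $(q-1,q-1,1)$ if $v=1$, and by $t$ in case (i) of Lemma \ref{rect}. In case (ii) of that lemma, it is made by the donor if $v\ge3$, and by $(n-4,4)$ if $v=2$.
\end{itemize}
In the very last case, $(n-4,4)$ lies in a singleton by Lemma \ref{explicit}. Its charge is $\frac13$, and it pays nothing else. We claim that every other payer $y$, apart from the conjugate of this one, keeps a positive charge.

Let $k=d(y)$. By Lemma \ref{donor}, $y$ pays for at most one row pattern for each $m\ge2$ with $h_m\ge2$. Likewise it pays for at most one column pattern for each $m<k$ with $v_m\ge2$.

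If $k=2$, then up to conjugation $y=(f,q^s)$ with $q,s\ge2$. It pays only $(f-q+1,q^s,q-1)$, at most $\frac13$. It has $\Delta(y)\ge\frac5{12}$ by Lemma \ref{donor} or Lemma \ref{tworows}.

Let $k=3$. If $y$ lies in no singleton, then up to conjugation it is as in Lemma \ref{donor}(iii). So it pays for no column pattern and only for the mark $b_2$, a total of $\frac1{12}<\frac16$. If $y$ lies in a singleton, then $\Delta(y)\ge\frac13$. It is the donor of at most two patterns, since a donor of both kinds has $v_1=h_3=1$. With at most one special payment, the total is at most $\frac14$.

If $k\ge4$, then $y$ lies in a singleton. After paying as a donor it keeps at least
$$
\frac{k-1}{k+1}-3(k-1)\eps_k>0.
$$
Up to conjugation, only $w$ and the vertices $t$ pay anything more. A vertex $t$ is the donor of at most two patterns, so it keeps at least $\frac{k-1}{k+1}-(k+1)\eps_k\ge\frac{13}{30}$. It then pays $\frac13$ once, as $t$ determines $q$ and $v$. The vertex $w$ is not a donor, has charge at least $\frac12$, and pays at most $\frac16$. Finally, $w=t$ only for $n=11$, and then $\Delta(w)\ge\frac8{15}>\frac13+\frac16$.

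This proves the claim and the inequality.

\smallskip
{\it Equality.} Suppose $|\B|=p(n+1)$ and $\B$ is not standard. By the claim, no vertex other than $(n-4,4)$ and its conjugate has $\Delta>0$. In particular, no vertex with $d\ge3$ lies in a singleton, so there are no partial blocks. There are no wild vertices either: in Lemma \ref{wild}(ii), the vertex $(q+1,q-2,1)$ has $\tau=0$ and lies in a pair.

We show that no cell $c=(i+1,j+1)$ other than $(4,1)$ and $(1,4)$ is active. We may assume $i\ge j$.

Let $j=0$, so that $4\le i\le n-4$. Lemma \ref{explicit} excludes $i\le n-5$. For $i=n-4$, apply Proposition \ref{region} to $x=(4,2,1^{n-6})$. If $x$ is $c$-reflected, then $\Delta(x)>0$ by \eqref{reflected}. Otherwise it has an upper block centered at $(1,5)$. This cell is then active by \eqref{star}, which is conjugate to the excluded case $i=4$.

Let $j\ge1$. Lemma \ref{explicit} excludes $i=2$. For $i\ge3$, take the vertex $x$ with $\alpha=(2,1^{i-1})$ and $\beta=(f,1^{j-1})$. Here $f\ge2$ because $c$-admissible partitions exist, and decreasing $f$ gives one that is covered by $x$. If $x$ is $c$-reflected, then $\Delta(x)>0$ by \eqref{reflected}. Otherwise $x=(3,2^{i-1},1^f)$ has an upper block centered at $(i+f+1,1)$. This cell is active by \eqref{star}, which was just excluded.

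Now a nonstandard vertex $x$ with $d(x)\ge4$ would be $c$-reflected by Lemma \ref{tame}, with $c$ active and $i+j\ge d(x)\ge4$. So all these vertices are standard. Every $C(\nu)$ with $d(\nu)\ge4$ contains one of them, as $|\nu|>10$, and hence is a block.

Suppose no cell is active. If all $C(\nu)$ with $d(\nu)\ge3$ were blocks, the value of $T$ would force $\B$ to be standard. So some $C(\nu)$ with $d(\nu)=3$ is not a block, and it contains a vertex $x$ with $d(x)=3$. Choose a removable cell $b$ of $x$ that is not tight. Since $x$ is not split and there are no pencils, $S(x-b)$ is a block of size at least four. Using $\varphi_2$ we get $\Delta(x)>0$, a contradiction.

Thus we may assume that $(4,1)$ is active. If $n\ne11$, Lemma \ref{explicit} shows that $(n-5,5)$ lies in a singleton and has charge $\frac13$. Hence $n=11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=0$ is trivial. For the others, combine Propositions \ref{small} and \ref{ties} with Theorem \ref{large}. A lower block gives an interval of length two with at least three middle elements, and $\Y$ has no such interval. So the ties are not isomorphic to $\Y_{\le n+1}$.
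\end{proof}

\begin{proof}[Proof of Theorem \ref{lex}]
Extend the isomorphism one rank at a time for as long as the extension is standard. By Theorem \ref{large}, we need only consider a tie at $n=11$ with $(4,1)$ active, and prove that $p_{13}>p(13)$.

Regard $P_{13}$ as a set of blocks on the vertex set $P_{12}$. Since $P_{\le11}=\Y_{\le11}$ and $p_{12}=p(12)$, the numbers of incidences and of adjacent pairs are the same as in $\Y$. So is $Q-3p_{13}$. In $\Y$ we have $Q=12$, from two rectangles and ten partitions of $13$ with four part sizes. It suffices to show that $Q\ge13$ in $P$. We omit commas in partitions.

Let $H\subset P_{12}$ consist of the five blocks $C(\nu)$ with
$$
\nu=6321,\ 5421,\ 53211,\ 43221,\ 432111.
$$
They have $13,13,14,13,13$ neighbors in $P_{12}$, each has five upper covers, and six pairs of them are adjacent. For a block of size $s$ with $m$ elements in $H$, we have
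$$
\binom{s-2}2=(s-3)m-\binom m2+\binom{s-m-2}2\ge(s-3)m-\binom m2.
$$
Hence the blocks meeting $H$ contribute at least $66-50-6=10$ to $Q$. The singletons over the one-row and the one-column partitions of $11$ have one neighbor each. So they lie in singletons again, which contribute $2$.

By Lemma \ref{explicit}, $X=S((6,4))=\{74,65,641\}$ belongs to $P_{12}$, and so do the singletons $\{74\}$ and $\{65\}$. Each of the last two has two neighbors. So either it lies in a singleton of $P_{13}$, or it forms a pair with $X$. The element $X$ has seven neighbors and four upper covers. If it lies in both pairs, it therefore lies in a block of size at least four. Neither $X$ nor any of its neighbors is in $H$. In every case we get one more contribution, so $Q\ge13$.
\end{proof}

\appendix
\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{pencil}]
Suppose a lower block $R$ misses two elements of $S(\mu)$, and let $R'$ be the block containing both. Every $x=\mu+b$ in $R\setminus R'$ is split at $b$. So it is wild and $d(x)=3$. It follows that $d(\mu)=4$, that $|R|=3$, and that $b$ is a tight addable cell of $\mu$. There are at most three such cells.

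If $R'$ meets $R$, it is also a lower block missing two elements, and we obtain four tight cells. So $R$ consists of the covers of $\mu$ by its three middle addable cells. Let $x$ be the middle one. Its middle removable cell $b$ has degree four, and the leaves of the star of $R$ are its two middle addable cells.

The vertex $x$ has no tight addable cell, so it has type (II). Its tight removable cell touches $a_0$ or $a_3$. This addable cell is not a center, so it must be a leaf of the star at $b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wild}]
{\it Step 1: the stars at a wild vertex.} Let $y$ be wild and split at $b$. By Lemma \ref{pencil}, no lower block is centered at $b$. In type (II), it follows that $b$ lies in both upper stars and in one single edge. So $\deg b=3$, and $b$ touches one of the addable cells that touch the tight removable cell.

In both types we therefore have the following description, up to conjugation. The cell $a_1$ is tight, so $y=(q^v,q-1,l^s)$, and $b\in\{b_1,b_2\}$. There is one lower block; it is centered at $b_3$ and has $a_1$ as a leaf. For each $a\ne a_1$, the edges from $a$ to $b_1,b_2$ lie in one star.

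If an edge $ab$ gives a pair, then $a$ touches the other one of $b_1,b_2$. So $z=y+a-b$ is
\begin{equation}\label{z}
(q+1,q-2,l^s)\ \text{ with }v=1,\quad\text{or}\quad(q^{v-1},(q-1)^3,l^{s-1})\ \text{ with }l=q-2.
\end{equation}
In particular $d(z)\le3$.

\smallskip
{\it Step 2: the shape of a partial block.} Let $L=\{\nu-c:c\in K\}$ be partial. Its elements are nonstandard. By \eqref{star}, if $c,c'\in K$ and $d(\nu-c-c')\ge3$, then $\nu-c$ or $\nu-c'$ is wild. This rules out $d(\nu)\ge5$, so $d(\nu)=4$ and $|K|=3$.

The condition $d(\nu-c-c')\ge3$ holds for consecutive removable cells. Indeed, if $c$ is tight in $\nu$, then $c'$ is not tight in $\nu-c$. Since $K$ contains two consecutive cells, some $\nu-c$ is wild. Then $c$ is tight, and by Step 1 the other two cells of $K$ touch a common addable cell. Applying the same argument to these two, we find that $K$ consists of three consecutive tight cells, and that both outer ones give wild vertices.

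Up to conjugation, $\nu=(l+3,l+2,l+1,l^s)$ has removable cells $c_1,\dots,c_4$, and $K=\{c_1,c_2,c_3\}$. In particular, the elements of partial blocks have $d=3$. Together with \eqref{z}, this shows that Lemma \ref{tame} applies to all nonstandard vertices with $d\ge4$.

\smallskip
{\it Step 3: proof of} (i). Since $n\ge10$, the cell $c_4$ is not tight. So $\nu-c_2$ has no tight removable cell, and it is not of type (II). It is not of type (III) either: a tight addable cell would touch $c_4$, and then the star of $L$ would contain $c_2c_4$. Hence it has type (I), and $S(\nu-c_2-c_4)$ is a block.

The vertex $w=\nu-c_4$ is nonstandard and has $d(w)\ge4$. Suppose it is $c$-reflected. Then $c$ touches $c_2$, so it lies between $c_2$ and one of $c_1,c_3$. Let $c'$ be the other of these two. The vertex $w-c'+c$ is the apex of the pencil $S(w-c')$. But it lies in the lower block, by Step 1 applied to $\nu-c'$. This is a contradiction, so $w$ is as in Lemma \ref{tame}(a).

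Thus $S(w-c_1)$ and $S(w-c_3)$ are blocks. If $l\ge2$, the lowest addable cell of $\nu-c_3$ has degree three. By Step 1 it is then the center of a partial block whose three cells are not consecutive. Hence $l=1$, and (i) follows.

\smallskip
{\it Step 4: proof of} (ii). Let $y$ be as in Step 1 and lie in no partial block. A leaf $a\ne a_1$ of its lower star cannot have degree three, so it touches one of $b_1,b_2$. That cell is then tight, $b$ is the other one, and $a$ is unique. The edge $ab$ gives a pair. The vertex $z=y+a-b$ is as in \eqref{z}, with $s\ge2$ in the second case. It is nonstandard, since $C(y+a)$ is not a block.

We claim that $z$ is not split at $a$. Otherwise, by Step 1, $a$ touches a tight addable cell of $z$. This is impossible in the first case of \eqref{z}. In the second case that cell also touches $b_3$. Then the edges $ba$ and $bb_3$ of the link of $z$ lie in one star, although $ba$ gives a pair. This proves the claim. So $z$ has two stars centered at $a$, and $S(z-b_3)$ is a block by \eqref{twostars}.

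Suppose $S(y-b_3)$ is a pencil, with apex $t=y-b_3+a^*$. Here $a^*$ has degree three in the link of $y$. In the second case of \eqref{z} we have $d(t)\ge4$. In the first case, if $t$ were wild, Step 1 would force $t=(q,q-1,q-2)$ and $y=(q,q-1,q-3,1)$. Then $d(y)=3$ would give $q=4$ and $n=9$.

So $t$ is standard and $C(t+a)$ is a block. It shares the two elements $t+a-b$ and $t+a-a^*$ with the different block $S(z-b_3)$, a contradiction. Hence $S(y-b_3)$ is a block and $\deg b_3=2$. This means that $l=s=1$, and (ii) follows.

Statement (iii) follows from Steps 3 and 4 and from \eqref{z}.

\smallskip
{\it Step 5: proof of} (iv). In type (III), with $a_1$ tight, the vertex is split at $b_1$ or $b_2$ unless both are tight. In that case the upper stars at $a_0$ and $a_2$ both contain $b_3$, so it is split at $b_3$.

Now let $x$ have type (II) and not be wild. By (i), its upper blocks are not partial. Each of its two removable centers is a leaf of at most one upper star, and each upper star has one of them as a leaf. So each addable center touches exactly one removable center, and they touch different ones. According as the tight cell is $b_2$, $b_1$ or $b_3$, this gives the three lines of \eqref{exc}.
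\end{proof}

\begin{proof}[Proof of Lemma \ref{donor}]
A row pattern requires $i\ge3$, so Proposition \ref{region} applies. Call a removable cell of $y$ {\it free} if it ends a part of $\bar\alpha$ or $\beta$ of size at least two. The cells $b_1$, $b_2$ and the mark are free. At most one cell of $\bar\alpha$ and one cell of $\beta$ are not.

We first show that $S(y-b)$ is a block for every free $b$. By \eqref{exit}, it is enough to show that $z=y+e-b$ is $c$-reflected. If $b=b_1$ and $q=2$, then $z=x$. In all other cases $z$ covers a $c$-admissible partition, obtained as follows.
\begin{itemize}
\item If $b=b_1$ and $q\ge3$, remove the mark from $z$. The new coordinate $\alpha$ has the distinct parts $\alpha_1+q-2$, $q-1$ and $1$.
\item If $b\ne b_1$, remove $b_1$ from $z$. For $q\ge3$, the first, second and last parts of the new $\alpha$ are distinct. For $q=2$ the result is $x-b$. It has $d\ge3$ if $j\ge1$, and it has the parts $x_1\ge3$, $2$ and $1$ if $j=0$.
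\end{itemize}
It remains to exclude \eqref{exc} for $z$. The third line is impossible as $i\ge3$. The second line gives $2j+3q-1\le y_1+y_2\le6$. Then $j=0$, $q=2$, and $x$ is narrow or equals $(2^v,1)$, contrary to our assumptions. In the first line $j=0$, and $y$ has at most two cells outside the first row and column. Then $x$ is $(3,3,2,1^{n-8})$ or $(n-5,2,2,1)$, which is special.

\smallskip
We now prove the three alternatives.

If $d(y)=2$, then $j=0$ and $y=(f,q^s)$ with $s\ge2$. Both removable cells are free, so $y$ lies in a singleton and in a block of size four. This gives (i).

Let $d(y)\ge4$ and suppose that $y$ is $c'$-reflected. Then $c'$ touches all free cells. So there are just two of them, $h_1=1$, and $\bar\alpha$ has a part $1$. But $h_1=\alpha_1-\alpha_2+q-1=1$ gives $q=2$, and then $\bar\alpha$ has no part $1$. So Lemma \ref{tame} gives (ii).

Let $d(y)=3$ and suppose that $y$ lies in no singleton. Then two stars are centered at $b_3$. So $b_3$ is not free, $b_2$ is the mark, and $h_2\ge2$. If $a_1$ were tight, we would have $\alpha=(2,2,1)$ and $\beta=(1^j)$, which is special. So $\tau(y)=0$. If $b_3$ is not tight, then $y$ is not narrow and Lemma \ref{tame} applies, but none of its cases can hold. Hence $b_3$ is tight and $y$ lies in two pairs. This gives (iii).

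\smallskip
Finally, suppose $y$ arises from two cells $c,c'$, with the corresponding cell $e$ above $e'$. Both $c$ and $c'$ are addable to $y+e+e'$. This diagram has at least three cells to the right of column $j+1$. Remove three of them to obtain a partition $\mu\vdash n-1$.

The addable cells of $\mu$ include $c$, $c'$ and a cell in the first row. If a cell remains to the right of column $j+1$, there is a fourth one, in column $j+2$. If not, then $\alpha=(2,2,1)$ and $y$ has $h_1=1$. The pattern for $c'$ is then $2$, so the cell to the right of $e'$ is a fourth addable cell.

Thus $\mu$ is admissible for both $c$ and $c'$. By Proposition \ref{region}, the pencil $S(\mu)$ has two apexes, a contradiction.
\end{proof}

\end{document}
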